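\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Global regularity for the three-dimensional Cahn--Hilliard--Darcy--Forchheimer system with a soluble surfactant}
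\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider two Cahn--Hilliard equations with singular potentials, coupled with a Darcy--Forchheimer law of exponent $r\ge2$, in a bounded three-dimensional domain. Suppose that an explicit contrast $\Lambda$ of the coefficients is less than $31+8\sqrt{15}\approx61.98$. We prove that strong solutions exist globally for initial data of any size, and that every weak solution is strong for positive times. For $r>2$, the contrast is the larger of the ratios $\max m/\min m$ of the two mobilities. Constant mobilities are therefore allowed for every $r>2$, with arbitrary concentration-dependent drag coefficients. The result also applies to Darcy's law $r=2$, and in particular to the Cahn--Hilliard--Hele--Shaw system with unit coefficients. With no restriction on $\Lambda$, we show that the singular times of a weak solution form an $\mathcal H^{1/4}$-null set, that continuity of the phase fields implies regularity, and that weak--strong uniqueness holds for $r=2$.
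\end{abstract}

\section{Introduction}

In \cite{GOW}, Grasselli, Ouyang and Wu constructed strong solutions to a diffuse-interface model for two fluids and a soluble surfactant in a porous medium. In three dimensions their solutions are local in time in general. They are global for large data when the mobilities are constant and the Forchheimer drag grows fast enough. As those authors point out, the corresponding question for Darcy's law is open. In this paper we obtain global regularity by a different mechanism, which rests on the convexity of the free energy up to lower-order terms. It needs no lower bound on the Forchheimer exponent, it allows variable mobilities, and it applies to every weak solution.

\subsection{Model description}
Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain with outer normal $\bn$. The unknowns are the velocity $\bu$, the pressure $\pi$, the pair $\Phi=(\phi_1,\phi_2)$ and the chemical potentials $\mu=(\mu_1,\mu_2)$. Here $\phi_1\in[-1,1]$ is the order parameter of the fluids and $\phi_2\in[0,1]$ is the surfactant concentration; they are called $\phi$ and $\psi$ in \cite{GOW}. For $i=1,2$, the equations are
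\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\nu(\Phi)\bu+\eta(\Phi)|\bu|^{r-2}\bu+\nabla\pi=\mu_1\nabla\phi_1+\mu_2\nabla\phi_2,\qquad \dv\bu=0,\\
&\partial_t\phi_i+\bu\cdot\nabla\phi_i+\delta_{i1}\sigma_1(\overline{\phi_1}-c)=\dv(m_i(\phi_i)\nabla\mu_i),\\
&\mu_i=-\beta_i\Delta\phi_i+F_i'(\phi_i)+\partial_iG(\Phi)+\delta_{i1}\sigma_2\mathcal N(\phi_1-\overline{\phi_1}),
\end{aligned}\right.
\end{equation}
with
\begin{equation}\label{bc}
\bu\cdot\bn=\partial_\bn\phi_i=\partial_\bn\mu_i=0\ \text{ on }\partial\Omega,\qquad \Phi|_{t=0}=\Phi_0.
\end{equation}
A bar denotes the mean over $\Omega$, $\mathcal N$ is the inverse of the Neumann operator $-\Delta$ on functions of zero mean, $\beta_1=1$ and $\beta_2>0$. The value $r=2$ gives Darcy's law. The potentials $F_i$ are singular, the model case being the Flory--Huggins entropy. The pair $\mu$ is the first variation of the free energy
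\[
E(\Phi)=\int_\Omega\Big(\sum_i\Big(\frac{\beta_i}2|\nabla\phi_i|^2+F_i(\phi_i)\Big)+G(\Phi)+\frac{\sigma_2}2|\nabla\mathcal N(\phi_1-\overline{\phi_1})|^2\Big)\dd x,
\]
and the rate of dissipation is
\[
\D=\int_\Omega\Big(\sum_i m_i(\phi_i)|\nabla\mu_i|^2+\nu(\Phi)|\bu|^2+\eta(\Phi)|\bu|^r\Big)\dd x .
\]

\subsection{Related literature}
Global weak solutions to \eqref{sys}--\eqref{bc} were constructed in \cite{GOPW} for $r>2$ and $\sigma_2\ge0$. The closest earlier work is \cite{GOW}. Its Theorem 2.1 gives local strong solutions in general, and global ones when $\nu,\eta,m_1,m_2$ are constant and $r\ge3$. Its Remarks 4.1 and 4.2 extend global existence to $r\ge30/13$ when $\nu$ is variable, and to $r\ge14/5$ when $\eta$ is variable as well. The mobilities are constant in all these global statements. Uniqueness is proved there for $C^3$ potentials and for solutions that stay away from the pure phases.

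For the Cahn--Hilliard--Hele--Shaw system, that is, $r=2$ without surfactant, we refer to \cite{WZ} for regular potentials and to \cite{GGW,G} for singular ones. The three-dimensional strong solutions in these papers are local in time or require a smallness assumption on the data. The situation is similar for the Cahn--Hilliard equation with variable non-degenerate mobility and no flow \cite{BB,S,CGGG}. There, global regularity is known in two dimensions, and in three dimensions near energy minimizers.

\subsection{Summary of results and strategy of the proof}
Theorem \ref{T1} gives global strong solutions when a contrast $\Lambda$ of the coefficients is below $31+8\sqrt{15}$. Theorems \ref{T2} and \ref{T3} concern partial regularity and uniqueness, and hold for every $\Lambda$.

The proof compares two exponents for the energy $e(\tau)=\int_{t-\tau}^t\D$ dissipated just before a time $t$. We first show that a singularity at time $t$ forces $e(\tau)\gtrsim\tau^{1/4}$, the rate suggested by the fourth-order scaling. For the opposite bound, ignore lower-order terms. Convexity gives
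\[
e(\tau)\le\big(\mu(t-\tau),\Phi(t-\tau)-\Phi(t)\big).
\]
The system is a gradient flow for a variable metric, which is comparable, within a factor $\Lambda$, to a fixed $H^{-1}$ metric. The Cauchy--Schwarz inequality then yields $e^2\le\Lambda\tau e\,e'$, so that $e(\tau)\lesssim\tau^{1/\Lambda}$. This already excludes singularities for $\Lambda<4$. A finer argument gives every exponent below $2\sqrt\Lambda/(1+\Lambda)$, and this number exceeds $1/4$ exactly when $\Lambda<31+8\sqrt{15}$. For $r>2$ the transport terms are of lower order in this estimate, so the drag coefficients do not enter $\Lambda$.

Several ingredients are borrowed. The use of convexity to gain regularity in time goes back to Brezis \cite{Br}. A H\"older exponent governed by an ellipticity ratio is familiar from elliptic theory, see \cite{PS}, and Lemma \ref{Hilbert} uses the inequalities of Kantorovich and Buzano \cite{Bu}. The higher-order energy $Y$ below and the $H^1$-estimate of the velocity come from \cite{G,GOW}. The uniqueness proof adapts the solution-dependent dual norms of \cite{BB,CGGG}, and the covering argument for singular times follows \cite{Sch}.

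Section \ref{S2} contains the statements. Section \ref{S3} collects estimates and regularity criteria for weak solutions. The three theorems are proved in Sections \ref{S4}--\ref{S6}, and the appendix contains an interpolation inequality.

\section{Main Results}\label{S2}

\subsection{Preliminaries and notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and use the same symbol for a space and its Cartesian powers. Let
\[
V=H^1(\Omega),\qquad W=\{f\in H^2(\Omega):\partial_\bn f=0\},\qquad X=\{\zeta\in V\times V:\overline\zeta=0\}.
\]
The pairing of $V^*$ and $V$ is $\langle\cdot,\cdot\rangle$, and $L^p_\sigma$ is the closure in $L^p(\Omega)$ of the solenoidal test fields. A function belongs to $L^2_{\rm uloc}(I)$ if its $L^2$-norms on subintervals of $I$ of length at most one are uniformly bounded. We set
\[
P_1=[-1,1],\quad P_2=[0,1],\quad P=P_1\times P_2,\quad \ba(\Phi,\bv)=\big(\nu(\Phi)+\eta(\Phi)|\bv|^{r-2}\big)\bv .
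\]
The letters $C$ and $c_0$ denote positive constants that may change from line to line.

\subsection{Statements of the main results}
The following hypotheses are those of \cite{GOW}, restricted to the physical range $P$. They are in force throughout.

\begin{assumption}
Let $r\ge2$, $\sigma_1\ge0$, $\sigma_2\in\mathbb R$ and $c\in(-1,1)$.
\begin{itemize}
\item[(H1)] $F_i\in C(P_i)\cap C^2(\operatorname{int}P_i)$ and $\inf F_i''>0$. The derivative $F_i'$ tends to $-\infty$ and $+\infty$ at the left and right endpoints of $P_i$, and $F_i=F_i'=0$ at its midpoint. Moreover, $G\in C^2(P)$.
\item[(H2)] The functions $m_i\in C^2(P_i)$ and $\nu,\eta\in C^1(P)$ are strictly positive.
\end{itemize}
\end{assumption}

We call $\Phi\in W$ a \emph{regular state} if $\Phi\in\operatorname{int}P$ a.e.\ and $-\beta_i\Delta\phi_i+F_i'(\phi_i)\in V$ for $i=1,2$. These are the initial data of \cite[Theorem 2.1]{GOW}. For such a state, the last line of \eqref{sys} defines an element $\mu[\Phi]\in V$.

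\begin{definition}
A \emph{weak solution} on an interval $I$ is a triple $(\bu,\Phi,\mu)$ such that, for every compact interval $J\subset I$,
\[
\bu\in L^r(J;L^r_\sigma),\quad \Phi\in L^\infty(J;V)\cap L^2(J;W)\cap H^1(J;V^*),\quad \mu\in L^2(J;V),
\]
and such that for a.e.\ $t$ the state $\Phi(t)$ is regular, $\mu(t)=\mu[\Phi(t)]$, and
\begin{align}
&(\ba(\Phi,\bu),\bv)=-\sum_i(\phi_i\nabla\mu_i,\bv)&&\forall\,\bv\in L^r_\sigma,\label{w1}\\
&\langle\partial_t\Phi,\zeta\rangle+\sum_i\big(m_i(\phi_i)\nabla\mu_i-\phi_i\bu,\nabla\zeta_i\big)+|\Omega|\,S\,\overline{\zeta_1}=0&&\forall\,\zeta\in V\times V,\label{w2}
\end{align}
where $S=\sigma_1(\overline{\phi_1}-c)$. It is a \emph{strong solution} on a closed interval $I$ if, in addition,
\begin{align*}
&\bu\in L^\infty(I;L^{3r}_\sigma\cap H^1),\quad |\bu|^{r/2}\in L^\infty(I;V),\quad \Phi\in L^\infty(I;W^{2,6}),\quad F_i'(\phi_i)\in L^\infty(I;L^6),\\
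&\partial_t\Phi\in L^\infty(I;V^*)\cap L^2_{\rm uloc}(I;V),\quad \mu\in L^\infty(I;V)\cap L^2_{\rm uloc}(I;H^3\cap W),
\end{align*}
and \eqref{sys} holds a.e.\ with a pressure $\pi\in L^\infty(I;W^{1,3r/(r-1)})$ of zero mean.
\end{definition}

The weak solutions of \cite{GOPW} belong to this class, and the notion of strong solution is that of \cite[Definition 2.1]{GOW}. We use the following result only to start, and to restart, a solution.

\begin{proposition}[{\cite[Theorem 2.1(1)]{GOW}}]\label{local}
For every regular state $\Phi_0$ there exist $T_e>0$ and a strong solution on $[0,T_e]$ with $\Phi(0)=\Phi_0$.
\end{proposition}

Let $m_{i,*}=\min_{P_i}m_i$, $m_i^*=\max_{P_i}m_i$ and $\kappa_*=\min_P(\nu+\eta)$. Define
\begin{equation}\label{Lambda}
\Lambda=\max_{i=1,2}\frac{m_i^*}{m_{i,*}}+
\begin{cases}0,&r>2,\\[2pt] \dfrac1{\kappa_*}\Big(\dfrac1{m_{1,*}}+\dfrac1{4m_{2,*}}\Big),&r=2,\end{cases}
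\qquad\qquad \Lambda_*=31+8\sqrt{15}.
\end{equation}

\begin{theorem}\label{T1}
Assume that $\Lambda<\Lambda_*$.

(1) For every regular state $\Phi_0$, problem \eqref{sys}--\eqref{bc} has a strong solution on $[0,\infty)$.

(2) Every weak solution on $[0,\infty)$ is strong on $[\delta,\infty)$ for each $\delta>0$. If $\Phi(0)$ is regular, it is strong on $[0,\infty)$.
\end{theorem}

For constant mobilities and $r>2$ we have $\Lambda=1$. The theorem then holds for all $\nu$ and $\eta$ satisfying (H2), so the thresholds $3$, $14/5$ and $30/13$ of \cite{GOW} are all replaced by $r>2$. The next two results make no assumption on $\Lambda$.

\begin{theorem}\label{T2}
(1) A weak solution on $[0,T]$ with regular initial state is strong on $[0,T]$ if and only if $\Phi\in C(\overline\Omega\times[0,T])$.

(2) For a weak solution on $[0,\infty)$ with regular initial state, there is a compact set $\Sigma\subset(0,\infty)$, of Hausdorff measure $\mathcal H^{1/4}(\Sigma)=0$, such that the solution is strong on every closed interval disjoint from $\Sigma$. In particular, it is strong on $[T_1,\infty)$ for some $T_1$.
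\end{theorem}

\begin{theorem}\label{T3}
Let $r=2$. A strong solution on $[0,T]$ coincides with every weak solution on $[0,T]$ that has the same initial state.
\end{theorem}

\begin{corollary}\label{HS}
Consider the Cahn--Hilliard--Hele--Shaw system
\begin{gather*}
\kappa(\phi)\bu+\nabla\pi=\mu\nabla\phi,\qquad \dv\bu=0,\\
\partial_t\phi+\bu\cdot\nabla\phi=\dv(m(\phi)\nabla\mu),\qquad \mu=-\Delta\phi+F_1'(\phi)+G'(\phi),
\end{gather*}
with the boundary conditions in \eqref{bc}. Let $G,m\in C^2(P_1)$ and $\kappa\in C^1(P_1)$, with $m,\kappa>0$. If
\[
\frac{\max m}{\min m}+\frac1{\min\kappa\,\min m}<\Lambda_*,
\]
then every regular initial state generates a unique strong solution on $[0,\infty)$. In particular, this is the case for $\kappa=m=1$.
\end{corollary}

\begin{remark}
Two questions are left open. We do not know whether singularities can occur when $\Lambda\ge\Lambda_*$, and Remark \ref{sharp} shows that our key lemma cannot give a larger threshold. Also, for $r>2$ we do not improve the conditional uniqueness result of \cite{GOW}.
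\end{remark}

\section{Estimates for Weak Solutions}\label{S3}
In this section $(\bu,\Phi,\mu)$ is a weak solution on an interval $I$ with $\min I=0$, and $\Phi_0=\Phi(0)$ is regular. Constants may depend on the structural data and on $\Phi_0$, but not on $I$. Taking $\zeta$ constant in \eqref{w2} gives
\[
\overline{\phi_1}(t)=c+e^{-\sigma_1t}(\overline{\phi_1}(0)-c),\qquad \overline{\phi_2}(t)=\overline{\phi_2}(0).
\]
Hence $\overline\Phi$ stays in a compact subset of $\operatorname{int}P$, and $S$ is bounded, Lipschitz and integrable on $(0,\infty)$.

\subsection{Stationary estimates}

\begin{lemma}\label{stat}
Let $\Phi$ be a regular state whose mean lies in a fixed compact subset of $\operatorname{int}P$, and let $\mu=\mu[\Phi]$. Then
\begin{equation}\label{ell}
\|\mu\|_V+\|\Phi\|_{W^{2,6}}+\sum_i\|F_i'(\phi_i)\|_{L^6}\le C(1+\|\nabla\mu\|).
\end{equation}
Moreover, for every $\Psi\in V$ with values in $P$,
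\begin{equation}\label{conv}
E(\Psi)-E(\Phi)-(\mu,\Psi-\Phi)\ge c_0\|\Psi-\Phi\|_V^2-C\|\Psi-\Phi\|_{V^*}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $f_i=-\beta_i\Delta\phi_i+F_i'(\phi_i)$, so that $\|f_i-\mu_i\|_{L^\infty}\le C$. By (H1), $F_i'(s)(s-\overline{\phi_i})\ge c_0|F_i'(s)|-C$. Testing $f_i$ with $\phi_i-\overline{\phi_i}$ therefore gives $\|F_i'(\phi_i)\|_{L^1}\le C(1+\|\nabla\mu\|)$. The same bound follows for $|\overline\mu|$, and then for $\|\mu\|_V$ and $\|f_i\|_{L^6}$.

Let $T\phi_i$ be the truncation of $\phi_i$ to a compact subinterval of $\operatorname{int}P_i$ containing the midpoint. Testing $f_i$ with $F_i'(T\phi_i)^5$ gives $\|F_i'(T\phi_i)\|_{L^6}\le\|f_i\|_{L^6}$. Fatou's lemma and elliptic regularity now yield \eqref{ell}.

Finally, the $F_i$ are convex, and the terms of $E$ containing $G$ and $\sigma_2$ have bounded second variation in $L^2$. So the left-hand side of \eqref{conv} is at least $c_0\|\nabla(\Psi-\Phi)\|^2-C\|\Psi-\Phi\|^2$. We conclude by $\|f\|^2\le\|f\|_V\|f\|_{V^*}$.
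\end{proof}

For a measurable $\Phi:\Omega\to P$ and $\zeta\in V\times V$, let $U_\Phi\zeta\in L^r_\sigma$ be the solution $\bu$ of \eqref{w1} with $\zeta$ in place of $\mu$. It is the unique minimizer of a strictly convex coercive functional. The next estimate is essentially in \cite[Section 4]{GOW}; we give the proof in the form needed here.

\begin{lemma}\label{vel}
The field $\bu=U_\Phi\zeta$ satisfies $\|\bu\|^2+\|\bu\|_{L^r}^r\le C\|\nabla\zeta\|^2$. If $\|\Phi\|_{W^{2,6}}\le M$, then
\[
\|\bu\|_{H^1}+\big\||\bu|^{r/2}\big\|_V\le C_M\|\nabla\zeta\| .
\]
\end{lemma}

\begin{proof}
The first bound follows by testing with $\bu$. For the second, consider $\bm A=\curl\curl=-\Delta$ with domain $\{\bv\in H^2\cap L^2_\sigma:\curl\bv\times\bn=0\}$. This is a nonnegative self-adjoint operator in $L^2_\sigma$ with compact resolvent \cite[Theorem 3.5]{XX}. The span of its eigenfunctions is dense in its domain for the $H^2$-norm, hence dense in $L^r_\sigma$. Let $\bu_n$ be the minimizer in the span of the first $n$ eigenfunctions, and set
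\[
Z_n=\|\bu_n\|^2+\|\bu_n\|^r_{L^r}\le C\|\nabla\zeta\|^2,\qquad N_n=\int_\Omega(1+|\bu_n|^{r-2})|\nabla\bu_n|^2\dd x .
\]
Write the force as $\sum_i\zeta_i\nabla\phi_i$ and test with $\bm A\bu_n$. This gives
\[
\int_\Omega\nabla[\ba(\Phi,\bu_n)]:\nabla\bu_n\dd x=\int_{\partial\Omega}\ba(\Phi,\bu_n)\cdot\partial_\bn\bu_n\dd\Gamma+\sum_i(\nabla\zeta_i\times\nabla\phi_i,\curl\bu_n).
\]
Since $\|\nabla\Phi\|_{L^\infty}\le CM$, the left-hand side is at least $c_0N_n-C_M(N_nZ_n)^{1/2}$, and the last sum is at most $C_M\|\nabla\zeta\|N_n^{1/2}$. On $\partial\Omega$, the boundary conditions imply
\[
\bu_n\cdot\partial_\bn\bu_n=\bn\cdot(\bu_n\cdot\nabla)\bu_n=-\bu_n\cdot(\bu_n\cdot\nabla)\bn .
\]
Apply $\|f\|_{L^2(\partial\Omega)}^2\le C\|f\|\|f\|_V$ to $\bu_n$ and to $|\bu_n|^{r/2}$. The boundary integral is then at most $CZ_n+C(N_nZ_n)^{1/2}$. Thus $N_n\le C_M\|\nabla\zeta\|^2$, and $\bu_n$ and $|\bu_n|^{r/2}$ satisfy the claimed bound. By density and lower semicontinuity, $\bu_n$ converges to $\bu$ weakly in $H^1$, hence strongly in $L^2$, and the bound passes to the limit.
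\end{proof}

We next introduce the variable metric. Let $\kappa=\nu+\eta$, and define on $V\times V$ the symmetric bilinear form
\[
k_\Phi(\zeta,\xi)=\sum_i(m_i(\phi_i)\nabla\zeta_i,\nabla\xi_i)+\begin{cases}0,&r>2,\\ (\kappa(\Phi)U_\Phi\zeta,U_\Phi\xi),&r=2.\end{cases}
\]
It is an inner product on $X$. By \eqref{w1} and \eqref{w2}, for all $\zeta\in X$,
\begin{equation}\label{flow}
-\langle\partial_t\Phi,\zeta\rangle=k_\Phi(\mu,\zeta)-\begin{cases}\sum_i(\phi_i\bu,\nabla\zeta_i),&r>2,\\ 0,&r=2.\end{cases}
\end{equation}

\begin{lemma}\label{form}
Let $k_*(\zeta,\xi)=\sum_im_{i,*}(\nabla\zeta_i,\nabla\xi_i)$. For all measurable $\Phi,\Psi:\Omega\to P$, we have $k_*\le k_\Phi\le\Lambda k_*$ as quadratic forms, and
\begin{equation}\label{diff}
|k_\Phi(\zeta,\xi)-k_\Psi(\zeta,\xi)|\le C\int_\Omega|\Phi-\Psi|\,(|\nabla\zeta|+|U_\Phi\zeta|)(|\nabla\xi|+|U_\Psi\xi|)\dd x .
\end{equation}
\end{lemma}

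\begin{proof}
Both statements are clear for $r>2$, so let $r=2$. Gradients are orthogonal to $L^2_\sigma$, so $\phi_2$ may be replaced by $\phi_2-\frac12$ in \eqref{w1}. Hence $(\kappa(\Phi)U_\Phi\zeta,U_\Phi\zeta)\le(\|\nabla\zeta_1\|+\frac12\|\nabla\zeta_2\|)\|U_\Phi\zeta\|$, and
\[
(\kappa(\Phi)U_\Phi\zeta,U_\Phi\zeta)\le\frac1{\kappa_*}\Big(\|\nabla\zeta_1\|+\frac12\|\nabla\zeta_2\|\Big)^2\le\frac1{\kappa_*}\Big(\frac1{m_{1,*}}+\frac1{4m_{2,*}}\Big)k_*(\zeta,\zeta).
\]
This proves the first statement. For \eqref{diff}, test the equations for $U_\Phi\xi$ and $U_\Psi\xi$ with $U_\Phi\zeta$, and those for $U_\Phi\zeta$ and $U_\Psi\zeta$ with $U_\Psi\xi$. The difference $(\kappa(\Phi)U_\Phi\zeta,U_\Phi\xi)-(\kappa(\Psi)U_\Psi\zeta,U_\Psi\xi)$ is then seen to equal
\[
-\sum_i\big(\phi_i-\psi_i,\ \nabla\xi_i\cdot U_\Phi\zeta+\nabla\zeta_i\cdot U_\Psi\xi\big)-\big((\kappa(\Phi)-\kappa(\Psi))U_\Phi\zeta,U_\Psi\xi\big),
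\]
where $\Psi=(\psi_1,\psi_2)$.
\end{proof}

\subsection{Consequences of convexity}
By Lemma \ref{vel} and \eqref{w2},
\begin{equation}\label{basic}
c_0\|\nabla\mu\|^2\le\D\le C\|\nabla\mu\|^2,\qquad \|\partial_t\Phi\|_{V^*}^2\le C(1+\D).
\end{equation}

\begin{lemma}\label{energy}
The function $E(\Phi(t))$ is locally absolutely continuous on $I$, and
\begin{equation}\label{EI}
\frac{\mathrm d}{\mathrm dt}E(\Phi)=\langle\partial_t\Phi,\mu\rangle=-\D-|\Omega|S\overline{\mu_1},\qquad \int_I\D\dd t\le C .
\end{equation}
For a.e.\ $s\in I$ and all $t\in I$ with $0<\tau=t-s\le1$,
\begin{equation}\label{key}
\int_s^t\D\dd t'\le\big(\mu(s)-\overline{\mu}(s),\Phi(s)-\Phi(t)\big)+C\tau(1+\|\nabla\mu(s)\|).
\end{equation}
Moreover, $\int_0^t\D\dd t'\le Ct$ for $t\in I\cap[0,1]$.
\end{lemma}

\begin{proof}
We use the chain rule \cite[Lemme 3.3]{Br}: if $\mathcal J$ is proper, convex and lower semicontinuous on a Hilbert space $H$, $x\in H^1(0,T;H)$, and $g\in L^2(0,T;H)$ satisfies $g\in\partial\mathcal J(x)$ a.e., then $\mathcal J(x)$ is absolutely continuous with derivative $(g,x')_H$. Take $H=V^*$ and $\mathcal J=E+C_0\|\cdot\|^2$ with $C_0$ large, extended by $+\infty$ outside the $P$-valued elements of $V$. Take for $g$ the Riesz image of $\mu+2C_0\Phi\in L^2(0,T;V)$. Since $\frac{\mathrm d}{\mathrm dt}\|\Phi\|^2=2\langle\partial_t\Phi,\Phi\rangle$, we obtain the first equality in \eqref{EI}. The second follows from \eqref{w1} and \eqref{w2}. By \eqref{ell}, $|\Omega||S\overline{\mu_1}|\le\frac12\D+C|S|$. As $E$ is bounded below, $\int_I\D\le C$.

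Now let $\Phi(s)$ be regular, with $\mu(s)=\mu[\Phi(s)]$. Put $e=\int_s^t\D$ and $n=1+\|\nabla\mu(s)\|$. We have $e\le C$, $|\overline\Phi(s)-\overline\Phi(t)|\le C\tau$ and $\|\Phi(s)-\Phi(t)\|_{V^*}\le C\tau+C(\tau e)^{1/2}$. Hence \eqref{EI}, \eqref{conv} and \eqref{ell} give
\begin{align*}
e&\le\big(\mu(s),\Phi(s)-\Phi(t)\big)+C\|\Phi(s)-\Phi(t)\|_{V^*}^2+C\int_s^t(1+\D^{1/2})\dd t'\\
&\le\big(\mu(s)-\overline\mu(s),\Phi(s)-\Phi(t)\big)+C\tau n+C(\tau e)^{1/2}.
\end{align*}
The right-hand side is at most $Cn(\tau+(\tau e)^{1/2})$, so $e\le C\tau n^2$. For $s=0$ this is the last assertion. Inserting it in the term $C(\tau e)^{1/2}$ gives \eqref{key}.
\end{proof}

Following \cite{GOW}, define the higher-order energy
\[
Y=\int_\Omega\Big(\frac12\sum_im_i(\phi_i)|\nabla\mu_i|^2+\frac12\nu(\Phi)|\bu|^2+\frac{r-1}r\eta(\Phi)|\bu|^r\Big)\dd x+|\Omega|S\overline{\mu_1}+C_1 .
\]
By \eqref{ell}, we can fix $C_1$ so that $1+c_0\D\le Y\le C(1+\D)$. For a weak solution $Y$ need not be differentiable, and the next lemma replaces the usual differential inequality. Let $\varrho=|\nabla\mu|^2+|\bu|^2+|\bu|^r$ and
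\[
R(s,t')=\int_\Omega|\Phi(t')-\Phi(s)|\,\varrho(s)^{1/2}\big(\varrho(s)+|\bu(t')|^2+|\bu(t')|^r\big)^{1/2}\dd x .
\]

\begin{lemma}\label{breg}
For a.e.\ $s\in I$ and all $t\in I$ with $t>s$,
\begin{multline}\label{B}
\int_s^t\big(Y(t')-Y(s)\big)\dd t'+c_0\int_s^t\|\nabla\mu(t')-\nabla\mu(s)\|^2\dd t'+c_0\|\Phi(t)-\Phi(s)\|_V^2\\
\le C\int_s^t\Big(R(s,t')+(t-s)\big(Y(s)+Y(t')\big)\Big)\dd t' .
\end{multline}
\end{lemma}

\begin{proof}
Hatted quantities are evaluated at $t'\in(s,t)$, and the others at $s$. Test \eqref{w2} at time $t'$ with $\hat\mu-\mu$, and use \eqref{w1} at both times with $\bv=\hat\bu$. We obtain
\begin{align*}
-\langle\partial_t\Phi(t'),\hat\mu-\mu\rangle={}&\frac12\sum_i\int_\Omega m_i(\hat\phi_i)\big(|\nabla\hat\mu_i|^2-|\nabla\mu_i|^2+|\nabla(\hat\mu_i-\mu_i)|^2\big)\dd x\\
&+\big(\ba(\hat\Phi,\hat\bu)-\ba(\Phi,\bu),\hat\bu\big)+\sum_i\big((\hat\phi_i-\phi_i)\nabla\mu_i,\hat\bu\big)+|\Omega|\hat S\big(\overline{\hat\mu_1}-\overline{\mu_1}\big).
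\end{align*}
By Young's inequality,
\[
\big(\ba(\hat\Phi,\hat\bu)-\ba(\hat\Phi,\bu)\big)\cdot\hat\bu\ge\frac12\nu(\hat\Phi)\big(|\hat\bu|^2-|\bu|^2\big)+\frac{r-1}r\eta(\hat\Phi)\big(|\hat\bu|^r-|\bu|^r\big).
\]
The coefficients are Lipschitz functions of $\Phi$. The errors made in changing their argument from $\hat\Phi$ to $\Phi$, together with the terms $(\hat\phi_i-\phi_i)\nabla\mu_i\cdot\hat\bu$, are pointwise at most
\[
C|\hat\Phi-\Phi|\big(\varrho+(|\nabla\mu|+|\bu|+|\bu|^{r-1})|\hat\bu|\big).
\]
Since $|\bu|^{r-1}|\hat\bu|\le|\bu|^{r/2}(|\bu|^{r/2}+|\hat\bu|^{r/2})$, their integral is at most $CR(s,t')$. Also $|(\hat S-S)\overline{\mu_1}|\le C(t-s)Y$. Therefore
\[
\hat Y-Y+c_0\|\nabla(\hat\mu-\mu)\|^2+\langle\partial_t\Phi(t'),\hat\mu-\mu\rangle\le CR(s,t')+C(t-s)Y .
\]
Integrate in $t'$. By \eqref{EI}, the last term on the left integrates to $E(\Phi(t))-E(\Phi(s))-(\mu(s),\Phi(t)-\Phi(s))$. We finish with \eqref{conv} and $\|\Phi(t)-\Phi(s)\|_{V^*}^2\le C(t-s)\int_s^tY$.
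\end{proof}

\subsection{Two regularity criteria}

\begin{proposition}\label{epsreg}
There exists $\eps_0>0$ with the following property. If $t\in I$ is a Lebesgue point of $Y$ and $0<\tau_0\le\min\{1,t\}$, then
\begin{equation}\label{small}
\int_{t-\tau_0}^tY\dd t'\le\eps_0\tau_0^{1/4}\qquad\Longrightarrow\qquad Y(t)\le\frac4{\tau_0}\int_{t-\tau_0}^tY\dd t' .
\end{equation}
Moreover, there exists $t_1\in(0,1]$ such that $Y\le C$ a.e.\ in $I\cap(0,t_1)$.
\end{proposition}

\begin{proof}
For $0<\tau\le\tau_0$ put $s=t-\tau$ and $y(\tau)=\tau^{-1}\int_s^tY$. For a.e.\ $s$ and a.e.\ $t'\in(s,t)$, \eqref{basic} and \eqref{ell} give
\[
\|\Phi(t')-\Phi(s)\|_{V^*}\le C\tau y^{1/2},\qquad \|\Phi(t')-\Phi(s)\|_{W^{2,6}}\le C\big(Y(s)+Y(t')\big)^{1/2}.
\]
By Lemma \ref{interp} and the Cauchy--Schwarz inequality,
\[
R(s,t')\le C\tau^{3/8}y^{3/16}\,Y(s)^{1/2}\big(Y(s)+Y(t')\big)^{13/16}.
\]
Insert this in \eqref{B} and apply Jensen's inequality in $t'$. Since $Y\ge1$ and $\tau\le1$, we find
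\[
-\tau y'(\tau)=y-Y(s)\le C\tau^{3/8}\big(Y(s)+y\big)^{3/2}.
\]
If $Y(s)\le y$, it follows that $y'\ge-C\tau^{-5/8}y^{3/2}$. If $Y(s)>y$, then $y'>0$ and the same inequality holds. Thus $(y^{-1/2})'\le C\tau^{-5/8}$ a.e., and
\[
y(\tau)^{-1/2}\ge y(\tau_0)^{-1/2}-C_2\tau_0^{3/8}.
\]
The hypothesis of \eqref{small} means $\tau_0^{3/8}\le\eps_0^{1/2}y(\tau_0)^{-1/2}$. With $\eps_0=(2C_2)^{-2}$ we get $y(\tau)\le4y(\tau_0)$, and we let $\tau\to0$.

Finally, $\int_0^tY\le Ct$ for $t\le1$ by Lemma \ref{energy}. So \eqref{small} applies with $\tau_0=t$ for a.e.\ sufficiently small $t$.
\end{proof}

\begin{proposition}\label{strong}
Let $J\subset I$ be a closed interval of positive length on which $Y$ is essentially bounded. Then the solution is strong on $J$, and $\Phi(t)$ is regular for every $t\in J$.
\end{proposition}

\begin{proof}
Constants now depend also on $\|Y\|_{L^\infty(J)}$.

\smallskip\noindent\textbf{Step 1: bounds that are uniform in time.}
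Lemmas \ref{stat} and \ref{vel} and \eqref{basic} give all the $L^\infty$-in-time bounds required of $\bu$, $\Phi$, $F_i'(\phi_i)$, $\partial_t\Phi$ and $\mu$. The Helmholtz decomposition gives the pressure, and $\nabla\pi=\sum_i\mu_i\nabla\phi_i-\ba(\Phi,\bu)$ is bounded in $L^{3r/(r-1)}$ because $3r/(r-1)\le6$. Since functions in $W^{1,6}$ are multipliers of $V$, we have $\bu\cdot\nabla\phi_i\in L^\infty(J;V)$. By Lemma \ref{interp},
\begin{equation}\label{hol}
\|\Phi(t)-\Phi(s)\|_{L^\infty}\le C|t-s|^{3/8},\qquad s,t\in J .
\end{equation}
Given $t\in J$, choose times $t_n\to t$ at which the above bounds hold. Then $\Phi(t_n)\to\Phi(t)$ uniformly and weakly in $W^{2,6}$. By Fatou's lemma, $\Phi(t)\in\operatorname{int}P$ a.e.\ and $F_i'(\phi_i(t))\in L^6$. Hence $\mu(t_n)\rightharpoonup\mu[\Phi(t)]$ in $V$, and $\Phi(t)$ is regular.

\smallskip\noindent\textbf{Step 2: the time derivative.}
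Let $J'\subset J$ be a compact interval of length at most one with $\max J'<\sup J$, and let $h>0$ be small. For $s\in J'$ put
\[
d_h(s)=\|\Phi(s+h)-\Phi(s)\|_V,\qquad Q(s)=\int_s^{s+h}\|\nabla\mu(t')-\nabla\mu(s)\|^2\dd t'.
\]
Define $\zeta\in X$ by
\[
\big(m_i(\phi_i(s))\nabla\zeta_i,\nabla\xi\big)=\frac1h\int_s^{s+h}\big(m_i(\phi_i)\nabla\mu_i,\nabla\xi\big)\dd t'\qquad\forall\,\xi\in V.
\]
Then $\|\nabla\zeta\|\le C$. By \eqref{w2}, the right-hand side equals $(f_i,\xi)$ with $\|f_i\|\le C(1+d_h/h)$. The coefficient $m_i(\phi_i(s))$ is uniformly Lipschitz, so $\|\zeta\|_{H^2}\le C(1+d_h/h)$. Consequently,
\[
\|\nabla\zeta\|_{L^{12/5}}^2\le C\|\nabla\zeta\|^{3/2}\|\zeta\|_{H^2}^{1/2}\le C(1+d_h/h)^{1/2}.
\]
Taking $\xi=\zeta_i-\mu_i(s)$ and using \eqref{hol}, we also have $h\|\nabla\zeta-\nabla\mu(s)\|^2\le C(Q+h^{7/4})$.

The integrand of $R(s,t')$ is at most $|\Phi(t')-\Phi(s)|$ times
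\[
2|\nabla\zeta|^2+2|\nabla\zeta-\nabla\mu(s)|^2+|\bu(s)|^2+|\bu(s)|^r+|\bu(t')|^2+|\bu(t')|^r,
\]
and the velocity terms are bounded in $L^{6/5}$. Use \eqref{hol} for the second term and $V\hookrightarrow L^6$ for the others. This gives
\[
\int_s^{s+h}R(s,t')\dd t'\le C\Big(1+\frac{d_h(s)}h\Big)^{1/2}\int_0^hd_{h'}(s)\dd h'+Ch^{3/8}Q(s)+Ch^2 .
\]
For small $h$, the term containing $Q$ is absorbed in \eqref{B} with $t=s+h$.

Now integrate \eqref{B} over $s\in J'$. Its first term contributes $O(h^2)$, because $Y$ is bounded and hence $|\int_{J'}(Y(s+h')-Y(s))\dd s|\le Ch'$. With $\omega(h)=\|d_h\|_{L^2(J')}$ and $B(h)=\int_0^h\omega$, we obtain
\[
\omega(h)^2\le Ch^2+C\big(1+\omega(h)/h\big)^{1/2}B(h).
\]
Thus $(1+\omega/h)^{3/2}\le C(1+B/h^2)$, and Young's inequality gives $B'=\omega\le Ch+B/(2h)$. Equivalently, $(h^{-1/2}B)'\le Ch^{1/2}$. Since $B(h)=O(h)$ as $h\to0$, we conclude that $B\le Ch^2$ and $\omega\le Ch$. So $\|\partial_t\Phi\|_{L^2(J';V)}\le C$, with $C$ independent of $J'$.

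\smallskip\noindent\textbf{Step 3: the chemical potentials.}
The function $\mu_i$ solves the Neumann problem for
\[
\dv(m_i(\phi_i)\nabla\mu_i)=q_i:=\partial_t\phi_i+\bu\cdot\nabla\phi_i+\delta_{i1}S\in L^2_{\rm uloc}(J;V).
\]
Therefore $\mu_i\in L^2_{\rm uloc}(J;W)$. Write $\Delta\mu_i=(q_i-m_i'(\phi_i)\nabla\phi_i\cdot\nabla\mu_i)/m_i(\phi_i)$. The coefficients are bounded in $W^{1,6}$, so $\Delta\mu_i\in L^2_{\rm uloc}(J;V)$ and $\mu_i\in L^2_{\rm uloc}(J;H^3)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}
It remains to verify the hypothesis of \eqref{small}. This is done by a lemma on curves in a Hilbert space $H$, with inner product $x\cdot y$ and norm $|x|$.

\begin{lemma}\label{Hilbert}
Let $\lambda\ge1$ and $0<\theta<2\sqrt\lambda/(1+\lambda)$. There exists $\eps=\eps(\lambda,\theta)>0$ with the following property. Let $\tau_0\in(0,1]$, $L\ge1$, $z\in H^1(0,\tau_0;H)$ with $z(0)=0$, and $g\in L^2(0,\tau_0;H)$. Put $D=z'\cdot g$ and $e(\tau)=\int_0^\tau D$. Assume that $D\ge0$, $e(\tau_0)\le L$, and that for a.e.\ $\tau$
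\begin{align}
|z'|^2+\lambda|g|^2&\le(1+\lambda+\eps)D+L,\label{h1}\\
e&\le g\cdot z+L\tau(1+|g|).\label{h2}
\end{align}
Then $e(\tau)\le C\tau^\theta$ on $[0,\tau_0]$, where $C$ depends only on $\lambda$, $\theta$, $L$ and $\tau_0$.
\end{lemma}

\begin{proof}
Let $b=(1+\lambda+\eps)/(2\sqrt\lambda)>1$, and choose $\eps\in(0,1)$ so small that $(1+2\eps)b\le1/\theta$. We remove the lower-order terms by adding one dimension. Put $N=2L/\eps$ and, in $H\times\mathbb R$,
\[
\hat z=(z,N\tau),\qquad \hat g=(g,N),\qquad \hat e=e+N^2\tau ,
\]
so that $\hat e'=\hat z'\cdot\hat g=D+N^2$. Since $L\le\eps N^2$, \eqref{h1} gives
\begin{equation}\label{h3}
|\hat z'|^2+\lambda|\hat g|^2\le(1+\lambda+\eps)\hat e',\qquad\text{hence}\qquad|\hat z'||\hat g|\le b\,\hat e'.
\end{equation}
Since $\tau\le|\hat z|/N$ and $1+|g|\le2|\hat g|$, \eqref{h2} gives $\hat e\le\hat g\cdot\hat z+\eps|\hat g||\hat z|$.

Buzano's inequality states that $2(x\cdot w)(y\cdot w)\le(|x||y|+x\cdot y)|w|^2$. It holds because $x\mapsto2(x\cdot w)w/|w|^2-x$ is an isometry. When $\hat z'\cdot\hat z>0$, it yields
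\[
\hat e\;\hat z'\cdot\hat z\le\Big(\frac{|\hat z'||\hat g|+\hat e'}2+\eps|\hat z'||\hat g|\Big)|\hat z|^2\le\frac1p\,\hat e'\,|\hat z|^2,\qquad p=\frac2{1+(1+2\eps)b}.
\]
When $\hat z'\cdot\hat z\le0$, the resulting inequality is trivial. Therefore $\hat e\,|\hat z|^{-p}$ is nondecreasing on $(0,\tau_0]$. As $|\hat z(\tau_0)|\ge N\tau_0$, we get $\hat e\le C|\hat z|^p$. On the other hand, \eqref{h3} gives $|\hat z(\tau)|^2\le\tau\int_0^\tau|\hat z'|^2\le C\tau\hat e(\tau)$. Hence $\hat e\le C\tau^{p/(2-p)}$, and $p/(2-p)=1/((1+2\eps)b)\ge\theta$.
\end{proof}

Observe that, for $\lambda\ge1$,
\begin{equation}\label{thr}
\frac{2\sqrt\lambda}{1+\lambda}>\frac14\iff\sqrt\lambda<4+\sqrt{15}\iff\lambda<\Lambda_* .
\end{equation}

\begin{proposition}\label{main}
In the setting of Section \ref{S3}, suppose that there exist $\lambda\in[1,\Lambda_*)$ and $\tau_*>0$ such that every interval $J\subset I$ of length at most $\tau_*$ admits an inner product $k$ on $X$ with
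\[
k\le k_{\Phi(s)}\le\lambda k\qquad\forall\,s\in J .
\]
Then $Y$ is essentially bounded on $I$.
\end{proposition}

\begin{proof}
By \eqref{thr}, we can fix $\theta$ with $\frac14<\theta<2\sqrt\lambda/(1+\lambda)$. Let $\eps$ be given by Lemma \ref{Hilbert}. By Proposition \ref{epsreg}, it suffices to consider $t\in I$ with $t\ge t_1$. Let $\tau_0=\min\{t_1,\tau_*\}$, let $k$ correspond to $J=[t-\tau_0,t]$, and take $H=(X,k)$. By Lemma \ref{form}, the norm of $H$ is equivalent to $\|\nabla\cdot\|$, uniformly in $t$. For $\tau\in[0,\tau_0]$, define
\[
g(\tau)=\mu(t-\tau)-\overline\mu(t-\tau),\qquad k(z(\tau),\zeta)=\big(\Phi(t-\tau)-\Phi(t),\zeta\big)\quad\forall\,\zeta\in X .
\]
Then $z\in H^1(0,\tau_0;H)$ and $z(0)=0$. By \eqref{flow} and \eqref{w1},
\[
z'=Kg+w,\qquad D=z'\cdot g=\D(t-\tau),\qquad Kg\cdot g\le D .
\]
Here $K=K(\tau)$ is the self-adjoint operator on $H$ that represents $k_{\Phi(t-\tau)}$. The remainder $w$ vanishes if $r=2$, and satisfies $|w|\le C\|\bu(t-\tau)\|\le CD^{1/r}$ if $r>2$.

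Since $1\le K\le\lambda$, we have $(K-1)(\lambda-K)\ge0$. This is Kantorovich's inequality in the form
\[
|Kg|^2+\lambda|g|^2\le(1+\lambda)Kg\cdot g\le(1+\lambda)D .
\]
If $r>2$, then $2|Kg||w|+|w|^2\le C(D^{1/2+1/r}+D^{2/r})\le\eps D+C$. So \eqref{h1} holds in both cases. Condition \eqref{h2} is \eqref{key}, and $e(\tau_0)\le C$ by \eqref{EI}. Lemma \ref{Hilbert} gives
\[
\int_{t-\tau}^tY\dd t'\le C\tau^\theta,\qquad 0<\tau\le\tau_0,
\]
with $C$ independent of $t$. Since $\theta>\frac14$, the right-hand side is at most $\eps_0\tau^{1/4}$ for some $\tau$ independent of $t$. Now \eqref{small} bounds $Y(t)$ uniformly for a.e.\ $t\ge t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{form}, Proposition \ref{main} applies with $k=k_*$ and $\lambda=\Lambda$ to every weak solution with regular initial state. On $I=[0,\infty)$, Proposition \ref{strong} then shows that such a solution is strong. For an arbitrary weak solution, $\Phi(t_0)$ is regular for some $t_0\in(0,\delta)$, and we take $t_0$ as the initial time. This proves (2).

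For (1), order by extension the weak solutions with initial state $\Phi_0$ that are defined on intervals $[0,T)$, $0<T\le\infty$. This set is nonempty by Proposition \ref{local}, and it has a maximal element by Zorn's lemma. Suppose that its interval $[0,T)$ is bounded. By Proposition \ref{main}, $Y$ is bounded on $[0,T)$. By \eqref{ell} and \eqref{basic}, the solution extends to a weak solution on $[0,T]$, and $\Phi(T)$ is regular by Proposition \ref{strong}. Proposition \ref{local} now continues it beyond $T$, which contradicts maximality. So $T=\infty$, and the solution is strong by (2).
\end{proof}

\begin{remark}\label{sharp}
The exponent in Lemma \ref{Hilbert} cannot be improved. Take $H=\mathbb C\simeq\mathbb R^2$ and write $2\sqrt\lambda/(1+\lambda)=\cos2\gamma$. Consider the logarithmic spiral
\[
z(\tau)=\tau^{(1+\exp(2\mathrm i\gamma))/2},\qquad g=\lambda^{-1/2}\exp(-2\mathrm i\gamma)\,z' .
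\]
Then $|z'|^2+\lambda|g|^2=(1+\lambda)D$ and $e=g\cdot z=\lambda^{-1/2}\cos^2\gamma\;\tau^{\cos2\gamma}$. This example concerns the lemma only, and does not produce a singular solution of \eqref{sys}.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{S5}

(1) A strong solution is continuous by \eqref{hol} and the embedding $W^{2,6}\hookrightarrow C(\overline\Omega)$. Conversely, let $\Phi$ be continuous on $\overline\Omega\times[0,T]$. By \eqref{diff} and Lemma \ref{vel},
\[
|k_{\Phi(s)}(\zeta,\zeta)-k_{\Phi(t)}(\zeta,\zeta)|\le C\|\Phi(s)-\Phi(t)\|_{L^\infty}\,k_{\Phi(t)}(\zeta,\zeta).
\]
By uniform continuity, there is $\tau_*>0$ such that $C\|\Phi(s)-\Phi(t)\|_{L^\infty}\le\frac12$ for $|s-t|\le\tau_*$. Proposition \ref{main} then applies with $\lambda=3$ and $k=\frac12k_{\Phi(t)}$, for any fixed $t\in J$. Proposition \ref{strong} completes the proof.

\smallskip
(2) Let $\Sigma$ be the set of times $t\ge0$ that have no neighborhood on which $Y$ is essentially bounded. This set is closed, and it does not meet $[0,t_1)$. Recall that $Y\le C(1+\D)$ and $\D\in L^1(0,\infty)$. For a sufficiently small fixed $\tau_0$, the hypothesis of \eqref{small} therefore holds for all large $t$. So $Y$ is bounded on some half-line $[T_1,\infty)$, and $\Sigma$ is compact. It follows that $Y$ is bounded on every closed interval disjoint from $\Sigma$, and Proposition \ref{strong} applies there.

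If $t\in\Sigma$, then
\begin{equation}\label{low}
\int_{t-\tau}^tY\dd t'\ge\eps_0\tau^{1/4}\qquad\text{for all }0<\tau<\min\{1,t\}.
\end{equation}
Otherwise the opposite strict inequality would persist at nearby times, and \eqref{small} would bound $Y$ near $t$. By \eqref{low}, $\Sigma$ contains no Lebesgue point of $Y$, so it has Lebesgue measure zero.

Let $O\subset(0,\infty)$ be a bounded open set containing $\Sigma$, and let $\tau$ be small. Choose a maximal disjoint family of intervals $(t_j-\tau,t_j+\tau)\subset O$ with $t_j\in\Sigma$. The tripled intervals cover $\Sigma$, and $\sum_j\tau^{1/4}\le\eps_0^{-1}\int_OY$ by \eqref{low}. Hence $\mathcal H^{1/4}(\Sigma)\le C\int_OY$, which can be made arbitrarily small. \qed

\section{Proof of Theorem \ref{T3}}\label{S6}

\noindent\textbf{Step 1: two strong solutions.}
Let $(\bu^j,\Phi^j,\mu^j)$, $j=1,2$, be strong solutions on $[0,T]$ with the same initial state. Then $\Psi=\Phi^1-\Phi^2$ has zero mean and belongs to $H^1(0,T;V)$. If $\Phi$ and $\widetilde\Phi$ range in a bounded subset of $W^{2,6}$, then \eqref{diff}, Lemma \ref{vel} and H\"older's inequality with exponents $6,3,2$ give
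\begin{equation}\label{diff2}
|k_\Phi(\zeta,\xi)-k_{\widetilde\Phi}(\zeta,\xi)|\le C\|\Phi-\widetilde\Phi\|_V\|\zeta\|_{H^2}\|\nabla\xi\| .
\end{equation}
Write $k_t=k_{\Phi^1(t)}$. Define $z(t)\in X$ by $k_t(z(t),\zeta)=(\Psi(t),\zeta)$ for all $\zeta\in X$, and put $\Theta=(\Psi,z)$. By Lemma \ref{form}, $\Theta$ is comparable to $\|\nabla z\|^2$ and to $\|\Psi\|_{V^*}^2$, and $z\in C([0,T];V)$. The components of $z$ solve the Neumann problems
\[
-\dv(m_i(\phi_i^1)\nabla z_i)=\Psi_i-U_{\Phi^1}z\cdot\nabla\phi_i^1 ,
\]
so $\|z\|_{H^2}\le C\|\Psi\|$. By the symmetry of the forms,
\[
\Theta(t)-\Theta(s)=\big(\Psi(t)-\Psi(s),z(t)+z(s)\big)+(k_s-k_t)(z(s),z(t)).
\]
Together with \eqref{diff2}, this shows that $\Theta$ is absolutely continuous and
\[
\Theta'\le2(\partial_t\Psi,z)+C\|\partial_t\Phi^1\|_V\|\Psi\|\,\Theta^{1/2}.
\]
By \eqref{flow}, by \eqref{conv} applied at both states, and by \eqref{diff2},
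\begin{align*}
(\partial_t\Psi,z)&=-(\mu^1-\mu^2,\Psi)+(k_{\Phi^2}-k_{\Phi^1})(\mu^2,z)\\
&\le-c_0\|\Psi\|_V^2+C\Theta+C\|\Psi\|_V\|\mu^2\|_{H^2}\Theta^{1/2}.
\end{align*}
Hence $\Theta'\le C(1+\|\partial_t\Phi^1\|_V^2+\|\mu^2\|_{H^2}^2)\Theta$, and the coefficient is integrable. Gronwall's lemma gives $\Phi^1=\Phi^2$. The chemical potentials and the velocities then agree as well.

\smallskip\noindent\textbf{Step 2: a weak and a strong solution.}
Let $t_0$ be the largest time such that the two states coincide on $[0,t_0]$, and suppose that $t_0<T$. The common state at time $t_0$ is regular, as in Step 1 of the proof of Proposition \ref{strong}. Apply Propositions \ref{epsreg} and \ref{strong} with initial time $t_0$. They show that the weak solution is strong on $[t_0,t_0+\delta]$ for some $\delta>0$. By Step 1 above, the two solutions coincide there, a contradiction. \qed

\begin{proof}[Proof of Corollary \ref{HS}]
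In \eqref{sys} take $r=2$, $\nu=\eta=\kappa(\phi_1)/2$, $m_1=m$, $G=G(\phi_1)$ and $\sigma_1=\sigma_2=0$. Take any admissible $F_2$, and a constant $m_2$ so large that $\Lambda<\Lambda_*$. Theorem \ref{T1} gives a global strong solution with $\phi_2(0)=\frac12$. Since $F_2'$ is increasing,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\Big\|\phi_2-\frac12\Big\|^2=m_2(\mu_2,\Delta\phi_2)\le0 .
\]
So $\phi_2\equiv\frac12$ and $\mu_2\equiv0$, and the remaining components solve the Hele--Shaw system. Conversely, any solution of that system, completed by $\phi_2=\frac12$ and $\mu_2=0$, solves \eqref{sys}. Uniqueness therefore follows from Theorem \ref{T3}.
\end{proof}

\appendix
\section{An Auxiliary Lemma}

\begin{lemma}\label{interp}
For all $f\in W^{2,6}(\Omega)$, we have $\|f\|_{L^\infty}\le C\|f\|_{V^*}^{3/8}\|f\|_{W^{2,6}}^{5/8}$.
\end{lemma}

\begin{proof}
There exist $\rho_0,\delta>0$ such that, for $x\in\overline\Omega$ and $0<\rho\le\rho_0$, the set $\Omega\cap B(x,\rho)$ contains a ball $B(y,\delta\rho)$. Let $\chi_0$ be the standard mollifier of unit mass supported in this ball, and put $\chi=\chi_0+(y-x)\cdot\nabla\chi_0$. Then
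\[
\int_\Omega\chi\dd x'=1,\qquad\int_\Omega(x'-x)\chi(x')\dd x'=0,\qquad\|\chi\|_{L^1}\le C,\qquad\|\chi\|_V\le C\rho^{-5/2}.
\]
The function $f$ has an extension to $C^{1,1/2}(\mathbb R^3)$ with norm at most $C\|f\|_{W^{2,6}}$. Taylor's formula at $x$ gives
\[
|f(x)|\le|(f,\chi)|+C\rho^{3/2}\|f\|_{W^{2,6}}\le C\rho^{-5/2}\|f\|_{V^*}+C\rho^{3/2}\|f\|_{W^{2,6}} .
\]
For $f\ne0$, take $\rho^4$ to be a small fixed multiple of $\|f\|_{V^*}/\|f\|_{W^{2,6}}$.
\end{proof}

\end{document}
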